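\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\title[Local automorphisms of the Hilbert ball]{Local automorphisms of the Hilbert ball and the lines through a boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\vnorm}[1]{\left\| #1 \right\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hs}{\mathsf{H}}
\newcommand{\hb}{\mathsf{B}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\begin{abstract}
We give a short proof of Lamel's extension theorem: a G\^ateaux-holomorphic
map which sends a piece of the unit sphere of a complex Hilbert space of
dimension at least two into that sphere, and which has surjective derivative at one
point of the piece, extends to an automorphism of the ball. Schwarz
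reflection shows that the complex lines through this point are mapped into
lines, and the maximum principle on small discs then shows that the map is linear
fractional.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Consider a nonconstant holomorphic map into $\C^N$, $N\geq 2$, which is defined
near a point of the unit sphere and takes unit vectors to unit vectors. By the work of Poincar\'e
\cite{Po}, Tanaka \cite{Ta} and Alexander \cite{Al}, such a map extends to an
automorphism of the unit ball.

Lamel \cite{La} found the counterpart of this result for the unit ball
\[ \hb = \{ Z\in\hs \colon \vnorm{Z}<1 \} \]
of a complex Hilbert space $\hs$. We take inner products to be linear in the
first variable. A map $H$ from an open set $U\subset\hs$ to a Hilbert space is
called {\em G\^ateaux-holomorphic} if each function $\inp{H(\cdot)}{Y}$ has
holomorphic restrictions to the finite dimensional affine slices of $U$, and
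{\em holomorphic} if it is continuous as well. The directional derivatives of a
G\^ateaux-holomorphic map at a point $P$ form a linear, possibly unbounded,
operator $H'(P)$.

\begin{thm}[Lamel]\label{t:main}
Suppose that $\dim\hs\geq 2$, and let $U$ be a connected open neighbourhood of
$P\in\partial\hb$. If $H\colon U\to\hs$ is G\^ateaux-holomorphic,
$H(U\cap\partial\hb)\subset\partial\hb$, and $H'(P)$ is onto, then $H$ is
holomorphic and extends to an automorphism of $\hb$.
\end{thm}

The only earlier proof in infinite dimensions known to us is the one in \cite{La}.
It passes to normal coordinates, normalizes $H$ by automorphisms, and
differentiates the complexified mapping equation along CR and transversal
vector fields. This gives $H$ and a transversal derivative on the first Segre set,
and then $H$ on the second Segre set, in terms of second order derivatives
whose relations still have to be determined.

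In finite dimensions there is also a geometric method, for which we refer to
Faran \cite{Fa} and to Gao and Ng \cite{GN}. The invariance of Segre varieties
(see Webster \cite{We}) shows that hyperplanes go to hyperplanes. One descends
to lines by induction on the dimension, and then invokes the theorem that a
nondegenerate holomorphic map taking all lines to lines is linear fractional
(see \cite{HPS} for a statement and a recent application).

Our proof also starts from the invariance of Segre varieties, and borrows from the
geometric method the idea of intersecting them. Its point is that
{\em the lines through $P$ are enough}. For these lines the hypothesis on $H'(P)$
replaces the induction, and gives
\[ H(P+v)=H(P)+\lambda(v)H'(P)v \]
with a single scalar unknown $\lambda$. A line through $P$ which is almost tangent
to the sphere meets $\hb$ in a small disc, and the maximum principle on these discs
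forces $1/\lambda$ to be affine. No coordinates or normalizations are needed. We use neither
the finite dimensional theorem, nor the characterization of maps preserving lines, nor
the description of the automorphisms of $\hb$. The argument gives
Theorem~\ref{t:main} in the following explicit form.

\begin{thm}\label{t:form}
Under the hypotheses of Theorem~\ref{t:main}, put $Q=H(P)$, $A=H'(P)$ and
$c=\inp{AP}{Q}$. Then $c>0$, $A$ is bounded and invertible, and there is a
bounded linear form $\ell$ on $\hs$ such that
\begin{gather}
 H(P+v)=Q+\frac{Av}{1+\ell(v)}, \qquad P+v\in U, \label{e:form}\\
 \vnorm{Av}^2+2c\real\bigl(\ell(v)\inp{P}{v}\bigr)=c\vnorm{v}^2,
 \qquad v\in\hs. \label{e:quad}
\end{gather}
The denominator in \eqref{e:form} is nonzero for $P+v\in U\cup\overline{\hb}$,
and the right hand side, as a function of $P+v$, is an automorphism of $\hb$.
\end{thm}

The parametrization in normal coordinates given in \cite[Theorem~2]{La} is
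recovered in Remark~\ref{r:siegel} at the end of the paper.

\begin{exa}
The conditions that $\dim\hs\geq2$ and that $U$ be connected are tacit in
\cite{La}, and both are necessary: consider $Z\mapsto Z^2$ on $\C$, or a map which is
the identity on one component of $U$ and is constant on another. Surjectivity
cannot be omitted either, as Lempert's example of the unilateral shift shows
(see \cite{La}).
\end{exa}

\section{Reflection and some observations}\label{s:refl}

Let $H$, $Q$, $A$ and $c$ be as in Theorem~\ref{t:form}. We fix a ball
$V=\{\vnorm{v}<r\}$ with $P+V\subset U$, and write
\[ h(v)=H(P+v)-Q \quad (v\in V), \qquad T=P+(V\cap P^\perp). \]
Thus $T$ is a piece of the complex tangent hyperplane of the sphere at $P$.

\subsection{G\^ateaux-holomorphic maps}
We use two standard facts (see \cite{Di}). First, weakly holomorphic maps from open
subsets of $\C^n$ to a Hilbert space are holomorphic in norm. Hence the usual
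calculus applies to a G\^ateaux-holomorphic map on each finite dimensional slice.
Second, the identity theorem holds: a G\^ateaux-holomorphic map on a connected open
subset of a Hilbert space which vanishes on a nonempty open subset is zero.
(For a ball, restrict to lines; in general, use a chain of balls.)

\subsection{Reflection in a line}
The invariance of Segre varieties will be used in the form
\begin{equation}\label{e:segre}
 \inp{H(P+v)}{H(W)}=1 \qquad\text{for } W\in T,\ v\in V\cap W^\perp .
\end{equation}
We prove it by reflection in one variable, a device familiar from the work of
Lewy \cite{Le} and Pinchuk \cite{Pi}.

Suppose first that $W\neq P$. Then $\inp{\cdot}{P}$ does not vanish identically on
$W^\perp$, so $\vnorm{P+v}<1$ on a nonempty open subset of $V\cap W^\perp$. By
the identity theorem we may therefore assume that $Z=P+v$ lies in $\hb$.
Parametrize the complex line through $Z$ and $W$ by $\gamma(t)=C+td$, where
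$d\perp C$ and $\vnorm{C}^2+\vnorm{d}^2=1$, and choose the phase of $d$ so that
$Z=\gamma(\rho)$ with $0\leq\rho<1$. Since
\[ \inp{\gamma(t)}{\gamma(s)}=1+\vnorm{d}^2(t\bar s-1)
 \quad\text{and}\quad \inp{Z}{W}=1, \]
we have $\rho>0$ and $W=\gamma(1/\rho)$. The segment $\gamma([\rho,1/\rho])$ lies
in the convex set $P+V$. Hence
\[ t\mapsto \inp{H(\gamma(t))}{H(\gamma(1/\bar t\,))} \]
is holomorphic in a connected neighbourhood of $[\rho,1]$. It equals $1$ at the
points of this neighbourhood with $|t|=1$, and therefore also at $t=\rho$. This is
\eqref{e:segre}.

If $W=P$ and $v\neq0$, apply the case just proved to the pair $(P+v,0)$ in place
of $(W,v)$, and take complex conjugates. The case $W=P$, $v=0$ is trivial.

\subsection{The derivative at $P$}
Fix $W\in T$. By \eqref{e:segre} we have $\inp{Q}{H(W)}=1$, and
\begin{equation}\label{e:orth}
 v\perp W \ \Longrightarrow\ h(v)\perp H(W), \qquad v\in V.
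\end{equation}
Differentiating at $v=0$, we see that the linear form $x\mapsto\inp{Ax}{H(W)}$
vanishes on $W^\perp$. (This is a coordinate-free version of the first
differentiation in \cite{La}.) The form is not zero, because $Q$ is in the
range of $A$. Its kernel is therefore exactly $W^\perp$:
\begin{equation}\label{e:back}
 Ax\perp H(W) \ \Longleftrightarrow\ x\perp W, \qquad x\in\hs.
\end{equation}
Since $T$ spans $\hs$, it follows that $A$ is injective, and so bijective. For $W=P$
we obtain
\begin{equation}\label{e:c}
 \inp{Ax}{Q}=c\inp{x}{P}, \qquad c\neq 0.
\end{equation}
Finally, $c$ is real, as one sees by differentiating
$\vnorm{H(e^{i\theta}P)}^2=1$ at $\theta=0$.

\section{Proof of Theorem~\ref{t:form}}

{\em Step 1: Lines through $P$ go to lines.}
The nonzero multiples of the points of $T$ form the open cone
\[ \Gamma=\{Y\in\hs\colon \vnorm{Y-\inp{Y}{P}P}<r\,|\inp{Y}{P}|\}. \]
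Let $\Omega$ be the set of those $v\in V\setminus\{0\}$ for which the
projection $P-\inp{P}{v}v/\vnorm{v}^2$ of $P$ onto $v^\perp$ lies in $\Gamma$.
This set is open. It contains every nonzero $v\in V\cap P^\perp$, so it is
nonempty because $\dim\hs\geq2$.

Let $v\in\Omega$ and $x=A^{-1}h(v)$. By \eqref{e:orth} and \eqref{e:back}, every
$W\in T$ which is orthogonal to $v$ is orthogonal to $x$. Thus $x$ is orthogonal to
$\Gamma\cap v^\perp$, which is a nonempty open subset of $v^\perp$. It follows that
$x\in\C v$, that is, $h(v)\in\C Av$. In view of \eqref{e:c}, this gives
\[ c\inp{v}{P}\,h(v)=\inp{h(v)}{Q}\,Av \]
on $\Omega$, and hence on $V$ by the identity theorem.

By \eqref{e:orth} with $W=P$, the function $\inp{h(v)}{Q}$ vanishes where
$\inp{v}{P}=0$. Dividing on each finite dimensional subspace containing $P$, we can
write $\inp{h(v)}{Q}=c\inp{v}{P}\lambda(v)$, where $\lambda$ is
G\^ateaux-holomorphic on $V$ and $\lambda(0)=1$. We cancel $c\inp{v}{P}$ and
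obtain
\begin{equation}\label{e:lambda}
 H(P+v)=Q+\lambda(v)Av, \qquad v\in V.
\end{equation}

\medskip
{\em Step 2: $1/\lambda$ is affine.}
For $m\in\C$ and $v\in\hs$, expanding the squares and using \eqref{e:c} gives
\begin{equation}\label{e:expand}
 \vnorm{(1+m)Q+Av}^2-|1+m|^2=c\bigl(\vnorm{P+v}^2-1\bigr)+q(m,v),
\end{equation}
where
\[ q(m,v)=2c\real\bigl(m\inp{P}{v}\bigr)+\vnorm{Av}^2-c\vnorm{v}^2. \]
Note that $q(tm,tv)=|t|^2q(m,v)$ for $t\in\C$. Let $\ell$ be the linear form
$-\lambda'(0)$. We claim that
\begin{equation}\label{e:claim}
 (1+\ell(v))\lambda(v)=1 \quad\text{and}\quad q(\ell(v),v)=0, \qquad v\in V.
\end{equation}
Every vector lies in a plane $E$ spanned by $P$ and a unit vector $u\perp P$.
Both expressions in \eqref{e:claim} are real-analytic on $E\cap V$, so it is enough to
prove the claim on a nonempty open subset of $E\cap V$, for each such $E$.

Take $v=u+\eta P$ with $\eta\in\C\setminus\{0\}$. The set
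\[ \Delta_\eta=\{t\in\C\colon \vnorm{P+tv}<1\} \]
is a disc of radius $|\eta|/(1+|\eta|^2)$ with $0$ on its boundary. As
$\lambda$ is continuous on $E\cap V$ and $\lambda(0)=1$, there is an $\eta_0>0$
such that for $0<|\eta|<\eta_0$ we can write
\[ \frac{1}{\lambda(tv)}=1+t\psi(t), \]
with $\psi$ holomorphic near $\overline{\Delta}_\eta$ and $\psi(0)=\ell(v)$.
If $t\in\partial\Delta_\eta$, then both $P+tv$ and its image $Q+tAv/(1+t\psi(t))$
are unit vectors. So \eqref{e:expand}, applied to the pair $(t\psi(t),tv)$, gives
$|t|^2q(\psi(t),v)=0$. Therefore
\[ q(\psi(t),v)=0, \qquad t\in\partial\Delta_\eta, \]
where the point $t=0$ is included by continuity. In particular,
$\real(\bar\eta\psi)$ is constant on $\partial\Delta_\eta$. By the maximum
principle, $\psi$ is constant on $\overline{\Delta}_\eta$, and so equal to $\ell(v)$.

Hence \eqref{e:claim} holds at all the vectors $t(u+\eta P)$ with
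$0<|\eta|<\eta_0$ and $t\in\Delta_\eta$. These form a nonempty open subset of
$E\cap V$, and the claim follows. By homogeneity, its second identity holds on all
of $\hs$, which is \eqref{e:quad}.

\medskip
{\em Step 3: The map is an automorphism.}
By \eqref{e:lambda}, \eqref{e:claim} and the identity theorem,
\[ (1+\ell(v))\bigl(H(P+v)-Q\bigr)=Av \qquad\text{whenever } P+v\in U. \]
Since $A$ is injective, the first factor cannot vanish, and \eqref{e:form} follows.
Taking a nonzero $v\perp P$ in \eqref{e:quad} shows that $c>0$. With $m=\ell(v)$,
equation \eqref{e:expand} becomes
\begin{equation}\label{e:ball}
 \vnorm{(1+\ell(v))Q+Av}^2-|1+\ell(v)|^2=c\bigl(\vnorm{P+v}^2-1\bigr),
 \qquad v\in\hs.
\end{equation}
Thus $\ell(v)=-1$ implies $\vnorm{P+v}>1$. An unbounded linear form maps every open
ball onto $\C$, so $\ell$ is bounded. Then $A$ is bounded by \eqref{e:quad}, and
$A^{-1}$ is bounded by the open mapping theorem. In particular, $H$ is holomorphic.

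The formulas
\[ P+v\mapsto Q+\frac{Av}{1+\ell(v)}, \qquad
   Q+Ay\mapsto P+\frac{y}{1-\ell(y)} \]
define mutually inverse holomorphic maps between the open sets
$\{P+v\colon\ell(v)\neq-1\}$ and $\{Q+Ay\colon\ell(y)\neq1\}$. We have just seen
that the first set contains $\overline{\hb}$. So does the second, because
$\ell(y)=1$ implies $\vnorm{Q+Ay}^2=1+c\vnorm{y}^2>1$ by \eqref{e:c} and
\eqref{e:quad}. By \eqref{e:ball}, a point of the first set lies in $\hb$ if and
only if its image does. Hence the first map restricts to an automorphism of $\hb$.
This proves Theorem~\ref{t:form}, and with it Theorem~\ref{t:main}. \qed

\begin{rem}\label{r:siegel}
For completeness we deduce the version in normal coordinates,
\cite[Theorem~2]{La}. Let $F\neq\{0\}$ be a Hilbert space, and let $G=(f,g)$, with values in
$F\oplus\C$, be G\^ateaux-holomorphic on a ball about $0$ in $F\oplus\C$. Assume that
$G(0)=0$, that $G'(0)$ is onto, and that $\imag g=\vnorm{f}^2$ on
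$\mathbb{H}=\{(z,w)\colon\imag w=\vnorm{z}^2\}$.

To apply the Cayley transform $(z,w)\mapsto(2iz,i-w)/(i+w)$, which takes
$\mathbb{H}$ to the unit sphere minus a point, we need $g\neq-i$ near $0$.
The minimum principle on the discs
$\{(tz,w)\colon\vnorm{tz}^2\leq\imag w\}$ gives $\imag g\geq0$ on a nonempty open
set. There $1/(g+i)$ is bounded, so $g$ is continuous on that set by the Cauchy
estimates. By a theorem of Zorn \cite{Zo} (see also \cite{Di}), a
G\^ateaux-holomorphic function on a domain in a Banach space which is continuous at
one point is continuous everywhere. Hence $g\neq-i$ near $0$, and
Theorem~\ref{t:form} applies to the Cayley conjugate of $G$.

It follows that $G$ is linear fractional with bounded coefficients, and that $G'(0)$
is invertible. As $G'(0)$ preserves the real tangent space $\{\imag w=0\}$, we can write
\[ G(z,w)=\frac{\bigl(B(z+aw),\,\sigma w\bigr)}{1+\mu(z)+\kappa w}, \]
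with $B$ invertible, $a\in F$, $\sigma\in\R\setminus\{0\}$, $\mu$ a linear form
and $\kappa\in\C$. On $\mathbb{H}$ we have
\[ \sigma\imag\Bigl(w\,\overline{(1+\mu(z)+\kappa w)}\Bigr)=\vnorm{B(z+aw)}^2. \]
Replace $(z,w)$ by $(\tau z,\tau^2w)$, $\tau\in\R$. The coefficients of $\tau^2$,
$\tau^3$ and $\tau^4$ give, in turn, $\vnorm{Bz}^2=\sigma\vnorm{z}^2$,
$\mu(z)=-2i\inp{z}{a}$ and $\imag\kappa=-\vnorm{a}^2$. Therefore
\[ G(z,w)=\frac{\bigl(s\,\mathcal{U}(z+aw),\,s^2w\bigr)}
 {1-2i\inp{z}{a}+(R-i\vnorm{a}^2)w} \]
with $s>0$, $\mathcal{U}$ unitary and $R\in\R$, which is Lamel's formula.
Differentiating it yields
\[ s^2=g_w(0),\qquad s\,\mathcal{U}=f_z(0),\qquad a=f_z(0)^{-1}f_w(0),\qquad
 R=-\frac{\real g_{ww}(0)}{2g_w(0)}. \]
The last two expressions correct those printed in the arXiv version of \cite{La}.
\end{rem}

\end{document}
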